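\documentclass[a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\GU}{GU}
\DeclareMathOperator{\Tr}{Tr}
\def\F{\mathbb{F}}
\def\HH{\mathcal{H}}
\def\A{\mathcal{A}}
\def\B{\mathcal{B}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{definition}[theorem]{Definition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{result}[theorem]{Result}
\newtheorem{remark}[theorem]{Remark}

\title{Hermitian curves and small saturating sets\\ with no four collinear points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point set in $\PG(2,q)$ is saturating if its secants cover the plane. Such a set has more than $\sqrt{2q}$ points. We show that for every even square $q$ there is a saturating set of size $O(\sqrt q)$ with at most three points on every line. The best previous bound for such sets had order $\sqrt{q\log q}$. Our sets are built from a bounded number of conic sections of Hermitian curves. As a consequence, we find the order of magnitude, over these fields, of the least length of an MDS or near-MDS code of codimension $3$ and covering radius $2$. The corresponding problem with at most two points on every line, which is Segre's problem on complete arcs, remains open.
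\end{abstract}

\section{Introduction}

Let $S$ be a set of at least two points in the Desarguesian plane $\PG(2,q)$. A \emph{secant} of $S$ is a line containing at least two points of $S$, and a \emph{trisecant} is a line containing exactly three. The set $S$ is \emph{saturating} (or \emph{dense}) if every point of the plane lies on a secant. A saturating set with no three collinear points is a \emph{complete arc}. A saturating set of size $n$ satisfies $\binom n2(q+1)\geq q^2+q+1$, so
\begin{equation}\label{lower}
n>\sqrt{2q}.
\end{equation}
For complete arcs this bound goes back to Lunelli and Sce \cite{LS}.

Segre asked for the size of the smallest complete arc, and it is not known whether \eqref{lower} has the right order of magnitude for any infinite set of values of $q$. Sz\H{o}nyi \cite{Sz} used cubic curves to construct complete arcs of size $O(q^{3/4})$. Kim and Vu \cite{KV} came within a power of $\log q$ of the lower bound by a probabilistic method, and recently Schillewaert and Verstra\"ete \cite{SV} obtained complete arcs of size $(1+o(1))\sqrt{3q\log q}$.

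If many collinear points are allowed and $q$ is a square, then the logarithm is not needed. Davydov \cite{Da} found saturating sets of size $3\sqrt q-1$, and smaller ones are known when $q$ is a fourth or sixth power \cite{DGMP}. These constructions rely on lines that contain many points of the set. Saturating sets on algebraic curves, which have few points on every line, were studied by Giulietti and Torres \cite{GT}. To our knowledge, however, no family of saturating sets with a bounded number of points on every line was known to have size $o(\sqrt{q\log q})$.

We prove that three points on a line are enough to reach the order of the lower bound.

\begin{theorem}\label{main}
Let $q$ be an even square. Then $\PG(2,q)$ contains a saturating set $S$ such that
\begin{itemize}
\item[(1)] $|S|\leq 624\sqrt q+O(1)$;
\item[(2)] no four points of $S$ are collinear;
\item[(3)] $S$ has $O(\sqrt q)$ trisecants.
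\end{itemize}
Consequently, the smallest saturating set with no four collinear points has size $\Theta(\sqrt q)$.
\end{theorem}

The implied constants are absolute, and we have not tried to optimise the constant in (1). Theorem \ref{main} does not solve Segre's problem, since our method does not remove the trisecants.

Section \ref{prel} collects the facts about traces, Hermitian curves and character sums that we need. Theorem \ref{main} is proved in Section \ref{proof}. In Section \ref{codes} we apply it to near-MDS codes and explain why the construction stops short of complete arcs.

\section{Preliminaries}\label{prel}

\subsection{Traces and the Hermitian curve}

Throughout, $q=r^2$ with $r$ a power of $2$. For $x\in\F_q$ we write
\[
\bar x=x^r,\qquad T(x)=x+\bar x,\qquad N(x)=x\bar x,
\]
and $\Tr$ denotes the absolute trace from $\F_r$ to $\F_2$. An element of $\F_r$ has trace $0$ if and only if it has the form $t^2+t$ with $t\in\F_r$. This gives the following standard facts (see \cite[Chapter 1]{Hi}).

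\begin{result}\label{quad}
Let $u,v,w\in\F_r$.
\begin{itemize}
\item[(i)] If $u\neq0$, then $ut^2+t+w$ has two roots in $\F_r$ if $\Tr(uw)=0$, and none otherwise.
\item[(ii)] The form $uX^2+vXY+wY^2$ has a non-trivial zero in $\F_r^2$ if and only if $v=0$ or $\Tr(uw/v^2)=0$.
\item[(iii)] If $\theta\in\F_q\setminus\F_r$, then $\Tr(N(\theta)/T(\theta)^2)=1$.
\end{itemize}
\end{result}

We fix the non-degenerate Hermitian form
\[
H(X,Y,Z)=T(X\bar Y)+N(Z).
\]
Let $\HH$ be its set of zeros in $\PG(2,q)$ and let $\GU\leq\GL(3,q)$ be its group of isometries. A line meeting $\HH$ in more than one point will be called a \emph{chord}.

\begin{result}[{see \cite[Chapter 7]{Hi}}]\label{herm}
The set $\HH$ consists of the $r^3+1$ rational points of a non-singular curve of degree $r+1$. There are $r^2(r^2-r+1)$ chords, every point of $\HH$ lies on $r^2$ of them, and $\GU$ acts transitively on them.
\end{result}

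\subsection{Character sums}

\begin{result}[Lang--Weil \cite{LW}]\label{LW}
Let $W$ be an absolutely irreducible variety of dimension $d$ and degree at most $\delta$ in affine $n$-space, defined over $\F_r$. Then $|W(\F_r)|=r^d+O(r^{d-1/2})$, where the implied constant depends only on $n$ and $\delta$.
\end{result}

We will use the following well-known consequence.

\begin{lemma}\label{bias}
Let $W$ be as in Result \ref{LW}, suppose that $W$ is smooth, and let $F$ be a polynomial over $\F_r$. Then either $\Tr F$ is constant on $W(\F_r)$, or
\[
\sum_{w\in W(\F_r)}(-1)^{\Tr F(w)}=O(r^{d-1/2}),
\]
where the implied constant depends only on $n$, $\delta$ and the degree of $F$.
\end{lemma}

\begin{proof}
The equation $t^2+t=F(w)$ defines an \'etale double cover $W'$ of $W$. It is smooth and has bounded degree, and the sum equals $|W'(\F_r)|-|W(\F_r)|$. If $W'$ is absolutely irreducible, we apply Result \ref{LW} to $W$ and $W'$. Otherwise, over the algebraic closure, $W'$ is the disjoint union of two components, each of which maps isomorphically onto $W$. If the Frobenius map fixes both components, then every rational point of $W$ has rational preimages, so $\Tr F=0$ on $W(\F_r)$. If it interchanges them, then $W'$ has no rational points, so $\Tr F=1$ on $W(\F_r)$.
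\end{proof}

\section{The construction of the saturating set}\label{proof}

For bounded $q$, any complete arc satisfies Theorem \ref{main}, so in this section we assume that $r$ is sufficiently large.

We first describe conics whose intersection with $\HH$ is a small arc, and give a trace condition for a point to lie on a secant of this arc. For a suitable family of conics these traces add up to $1$, so that at every point one of the conditions holds. We then show that such families are so numerous that one of them is in almost general position. Finally, we combine four copies of the resulting set.

\subsection{A trace condition puts a point on a secant}

\begin{definition}
A triple $(a,b,c)\in\F_r\times\F_r\times\F_q^*$ is \emph{admissible} if $\Tr(ab+N(c))=1$. For such a triple we put
\[
C_{a,b,c}(X,Y,Z)=aX^2+XY+bY^2+cZ^2 .
\]
\end{definition}

In this subsection we fix an admissible triple. We write $C=C_{a,b,c}$ and $f(X,Y)=aX^2+XY+bY^2$, and we let $K$ be the set of points of $\HH$ at which $C$ vanishes. Since $c\neq0$, the conic $C=0$ is non-singular. Hence every line contains at most two points of $K$, and $|K|\leq2(r+1)$ by B\'ezout's theorem.

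\begin{lemma}\label{secant}
Let $(\alpha,\beta)\in\F_r^2\setminus\{(0,0)\}$ and $\gamma\in\F_q^*$ satisfy
\begin{equation}\label{quadric}
f(\beta,\alpha)+N(\gamma)+T(\bar c\gamma^2)=0 .
\end{equation}
Then the line $\alpha X+\beta Y=\gamma Z$ is a secant of $K$.
\end{lemma}

\begin{proof}
Put $u_0=(\beta,\alpha)$, choose $u_1=(x_1,y_1)\in\F_r^2$ with $\alpha x_1+\beta y_1=1$, and let $f_i=f(u_i)\in\F_r$. Then $u_0,u_1$ is a basis of $\F_r^2$ and $f(su_0+tu_1)=f_0s^2+st+f_1t^2$. Applying Result \ref{quad}(ii) to $f$ in both bases, we find
\begin{equation}\label{arf}
\Tr(f_0f_1)=\Tr(ab).
\end{equation}
The points of the line are $P_\infty=(u_0,0)$ and $P_s=(su_0+u_1,1/\gamma)$ with $s\in\F_q$. With $m=1/N(\gamma)$ we have
\[
H(P_s)=T(s)+m,\qquad C(P_s)=f_0s^2+s+f_1+c/\gamma^2 .
\]
Multiplying \eqref{quadric} by $m^2$ gives
\begin{equation}\label{real}
T(c/\gamma^2)=f_0m^2+m .
\end{equation}

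Suppose first that $f_0=0$. Then $P_\infty\in K$. Moreover, $s=f_1+c/\gamma^2$ satisfies $T(s)=m$ by \eqref{real}, so $P_s$ is a second point of $K$ on the line.

Now let $f_0\neq0$, and fix $s\in\F_q$ with $T(s)=m$. By \eqref{real} we have $T(C(P_s))=0$, that is, $C(P_s)\in\F_r$. For every $t\in\F_r$, the point $P_{s+t}$ lies on $\HH$ and
\[
C(P_{s+t})=f_0t^2+t+C(P_s).
\]
By Result \ref{quad}(i), it suffices to prove that $\Tr(f_0C(P_s))=0$.

Put $\theta=f_0s$, $\mu=T(\theta)=f_0m\neq0$, $\nu=N(\theta)$ and $\varepsilon=f_0C(P_s)+f_0f_1\in\F_r$. Then $f_0c/\gamma^2=\theta^2+\theta+\varepsilon$. Taking norms, we obtain
\[
\mu^2N(c)=\nu(\nu+\mu+1)+\varepsilon(\mu^2+\mu)+\varepsilon^2,
\]
and therefore
\[
N(c)=\frac{\nu}{\mu^2}+\varepsilon+\Bigl(\frac{\nu+\varepsilon}{\mu}\Bigr)^2+\frac{\nu+\varepsilon}{\mu}.
\]
By Result \ref{quad}(iii) and admissibility, $\Tr\varepsilon=1+\Tr N(c)=\Tr(ab)$. Together with \eqref{arf}, this shows that $\Tr(f_0C(P_s))=0$.
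\end{proof}

\begin{proposition}\label{criterion}
Let $P$ be a point that lies on none of the three lines given by $Zf(X,Y)=0$. If $P\in\HH$, or if $P\notin\HH$ and
\[
\Tr\Bigl(\frac{N(C(P))}{H(P)^2}\Bigr)=1,
\]
then $P$ lies on a secant of $K$.
\end{proposition}

\begin{proof}
The quotient does not depend on the choice of coordinates for $P$, so we may take $P=(x,y,1)$. Write $h=T(x\bar y)$ and $H=H(P)=h+1$. For $\alpha,\beta\in\F_r$, put $\gamma=\alpha x+\beta y$. The left hand side of \eqref{quadric} then becomes the binary form
\[
\Phi(\alpha,\beta)=A\alpha^2+H\alpha\beta+B\beta^2
\]
over $\F_r$, where $A=b+N(x)+T(\bar cx^2)$ and $B=a+N(y)+T(\bar cy^2)$.

Let $e_1=aN(x)+bN(y)$ and $e_2=T(\bar cxy)$. Expanding, we find
\begin{align*}
AB&=ab+e_1+N(xy)+T(\bar cf(x,y))+He_2+e_2^2+N(c)h^2,\\
N(C(P))&=N(xy)+e_1^2+e_1h+abh^2+T(\bar cf(x,y))+N(c).
\end{align*}
Adding these equations and writing $e=e_1+e_2\in\F_r$, we get
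\[
AB+N(C(P))=(ab+N(c))H^2+e^2+eH .
\]
If $H\neq0$, it follows that $\Tr(AB/H^2)=1+\Tr(N(C(P))/H^2)=0$. So in both cases of the statement, Result \ref{quad}(ii) provides a non-trivial zero $(\alpha,\beta)\in\F_r^2$ of $\Phi$.

If $\gamma=0$ for this zero, then $(x,y)$ is a multiple of $(\beta,\alpha)$, and $f(\beta,\alpha)=0$ by \eqref{quadric}. This gives $f(x,y)=0$, which was excluded. Hence $\gamma\neq0$, and by Lemma \ref{secant} the line $\alpha X+\beta Y=\gamma Z$ is a secant of $K$. It passes through $P$.
\end{proof}

We now let the unitary group act. Let $\Omega$ be the set of all $\omega=(g,a,b,c)$ with $g\in\GU$ and $(a,b,c)$ admissible. For $\omega\in\Omega$ we put
\[
C_\omega=C_{a,b,c}\circ g,\qquad K_\omega=\{P\in\HH: C_\omega(P)=0\},
\]
and we define a function $\chi_\omega:\PG(2,q)\setminus\HH\to\F_2$ by
\[
\chi_\omega(P)=\Tr\Bigl(\frac{N(C_\omega(P))}{H(P)^2}\Bigr).
\]
The preimages under $g$ of the three lines in Proposition \ref{criterion} are the \emph{exceptional lines} of $\omega$. Since $g$ preserves $H$, we obtain the following.

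\begin{corollary}\label{cover}
Let $\omega\in\Omega$ and let $P$ lie on no exceptional line of $\omega$. If $P\in\HH$ or $\chi_\omega(P)=1$, then $P$ lies on a secant of $K_\omega$.
\end{corollary}

\subsection{There is a family of conics whose traces add up to $1$}

We write $\mathbf 1$ for the constant function $1$ on $\PG(2,q)\setminus\HH$. The next lemma uses an $\F_2$-affine family of conics with a common nucleus. Adding trace conditions over such families is a familiar device from the construction of maximal arcs \cite{De,Ma} and of blocking sets in planes of even order \cite{ISW}.

\begin{lemma}\label{relation}
There are an even number $k$ and elements $\omega_1,\dots,\omega_k\in\Omega$ such that $\chi_{\omega_1}+\dots+\chi_{\omega_k}=\mathbf 1$.
\end{lemma}

\begin{proof}
Choose $\tau\in\F_r$ with $\Tr\tau=1$, then $\eta\in\F_q$ with $T(\eta)=\tau$, and $c_0\in\F_q\setminus\{0,1,\eta,\eta+1\}$. For $x=(x_1,x_2,x_3,x_4)\in\F_2^4$, put
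\[
a_x=x_1,\qquad b_x=\tau x_2,\qquad c_x=c_0+x_3+\eta x_4\neq0 .
\]
The Boolean function $\varphi(x)=\Tr(a_xb_x+N(c_x))$ equals $x_1x_2+x_3x_4$ plus an affine function. Let $I=\{x:\varphi(x)=1\}$. For $x\in I$ the triple $(a_x,b_x,c_x)$ is admissible.

Let $\psi$ be a polynomial over $\F_q$ of total degree at most $2$ in $x_1,\dots,x_4$, and let $\psi_{ij}$ be its coefficient of $x_ix_j$. The sum of a monomial over $\F_2^4$ is $1$ if the monomial involves all four variables, and $0$ otherwise. Hence
\begin{equation}\label{sum}
\sum_{x\in I}\psi(x)=\sum_{x\in\F_2^4}\varphi(x)\psi(x)=\psi_{12}+\psi_{34}.
\end{equation}
Taking $\psi=1$, we see that $|I|$ is even. Now fix $P=(X,Y,Z)\notin\HH$ and take
\[
\psi(x)=N\bigl(XY+c_0Z^2+x_1X^2+x_2\tau Y^2+x_3Z^2+x_4\eta Z^2\bigr).
\]
Then $\psi_{12}=\tau T(X\bar Y)^2$ and $\psi_{34}=\tau N(Z)^2$, so \eqref{sum} reads
\[
\sum_{x\in I}N(C_{a_x,b_x,c_x}(P))=\tau H(P)^2 .
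\]
Dividing by $H(P)^2$ and taking traces, we find that the elements $(\mathrm{id},a_x,b_x,c_x)$ with $x\in I$ have the required property.
\end{proof}

\subsection{Any four conics of a random family are almost independent}

Lemma \ref{relation} gives no control over the lines that meet several of the arcs $K_{\omega_i}$. We therefore replace this special family by a random one with the same sum.

\begin{proposition}\label{independent}
Let $\omega_1,\dots,\omega_{78}$ be independent and uniformly distributed in $\Omega$, and let $R$ be the event that $\chi_{\omega_1}+\dots+\chi_{\omega_{78}}=\mathbf 1$. Then $\Pr(R)>0$, and $\Pr(E\mid R)\leq2\Pr(E)$ for every event $E$ that depends on at most four of the $\omega_i$.
\end{proposition}

\begin{proof}
Let $p_1,\dots,p_6$ be the quadratic monomials in $X,Y,Z$. With a Hermitian $6\times6$ matrix $M=(m_{ij})$ over $\F_q$ we associate the function
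\[
P\mapsto\Tr\Bigl(H(P)^{-2}\sum_{i,j}m_{ij}\,p_i(P)\overline{p_j(P)}\Bigr)
\]
on $\PG(2,q)\setminus\HH$. This assignment is additive, so its image is an elementary abelian $2$-group $\B$ of order at most $r^{36}$. If $C_\omega=\sum v_ip_i$, then $\chi_\omega$ is the image of $M_\omega=(v_i\bar v_j)$. Let $\A\leq\B$ be generated by all sums $\chi_\omega+\chi_{\omega'}$ with $\omega,\omega'\in\Omega$. Every sum of an even number of functions $\chi_\omega$ lies in $\A$. In particular, $\mathbf 1\in\A$ by Lemma \ref{relation}.

Let $\psi$ be a non-trivial character of $\A$, extended in any way to $\B$. We claim that
\begin{equation}\label{small}
\frac1{|\Omega|}\sum_{\omega\in\Omega}\psi(\chi_\omega)=O(r^{-1/2}).
\end{equation}
There is an $\F_r$-linear form $\lambda$ on the space of Hermitian matrices such that $\psi(\chi_\omega)=(-1)^{\Tr\lambda(M_\omega)}$ for all $\omega$. Using a basis of $\F_q$ over $\F_r$, we describe $\omega=(g,a,b,c)$ by $22$ coordinates in $\F_r$. Then $\lambda(M_\omega)$ is a polynomial over $\F_r$ of degree at most $6$ in these coordinates. Fix $\tau\in\F_r$ of trace $1$, add two coordinates $y,z$, and let $W$ be the variety in affine $24$-space given by the equations saying that $g$ preserves $H$, together with
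\[
y^2+y=ab+N(c)+\tau,\qquad zN(c)=1 .
\]
Its degree is bounded independently of $r$. Over the algebraic closure, $W$ is the product of $\GL_3$ and a non-empty open subset of a smooth irreducible affine quadric, so it is smooth and absolutely irreducible. The projection $W(\F_r)\to\Omega$ is surjective and two-to-one. Since $\psi$ is non-trivial on $\A$, the function $\omega\mapsto\psi(\chi_\omega)$ is not constant. So \eqref{small} follows from Lemma \ref{bias} and Result \ref{LW}.

Let $k\in\{74,78\}$ and $u\in\A$. By Fourier inversion on $\A$ and \eqref{small},
\[
\Pr(\chi_{\omega_1}+\dots+\chi_{\omega_k}=u)
=\frac{1+O(|\A|\,r^{-k/2})}{|\A|}=\frac{1+O(1/r)}{|\A|}.
\]
The case $k=78$ gives $\Pr(R)=(1+O(1/r))/|\A|>0$. If the values of four of the $\omega_i$ are prescribed, then $R$ says that the sum of the other $74$ functions equals a prescribed element of $\A$. By the case $k=74$, this also has probability $(1+O(1/r))/|\A|$. Hence $\Pr(E\mid R)=(1+O(1/r))\Pr(E)$.
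\end{proof}

\subsection{There is a thin set whose secants miss $O(r^3)$ points}

For a set $S$ of at least two points, let $U(S)$ be the set of points that lie on no secant of $S$. Note that $S\cap U(S)=\emptyset$, and that $S$ is saturating if and only if $U(S)=\emptyset$.

\begin{definition}
Let $L>0$. A set $S$ of at least two points is \emph{$L$-thin} if it has no four collinear points, at most $Lr$ points and at most $Lr$ trisecants.
\end{definition}

\begin{proposition}\label{almost}
There is an absolute constant $L$ and an $L$-thin set $K$ with $|K|\leq156(r+1)$ and $|U(K)|\leq Lr^3$.
\end{proposition}

\begin{proof}
Fix a chord $\ell$ and let $\omega=(g,a,b,c)$ be uniformly distributed in $\Omega$. For fixed $(a,b,c)$, the line $g\ell$ is a uniformly distributed chord. Since $|K_\omega|\leq2(r+1)$, Result \ref{herm} gives
\begin{align*}
\Pr(|K_\omega\cap\ell|\geq1)&\leq\frac{2(r+1)r^2}{r^2(r^2-r+1)}=O(r^{-1}),\\
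\Pr(|K_\omega\cap\ell|\geq2)&\leq\frac{\binom{2r+2}{2}}{r^2(r^2-r+1)}=O(r^{-2}).
\end{align*}

Choose $\omega_1,\dots,\omega_{78}$ as in Proposition \ref{independent}, conditioned on $R$, and let $K^*=\bigcup_iK_{\omega_i}$. Let $t\in\{3,4\}$. If $\ell$ contains at least $t$ points of $K^*$, then there are $t_1,\dots,t_{78}\in\{0,1,2\}$ with sum $t$ such that $|K_{\omega_i}\cap\ell|\geq t_i$ for all $i$. There is a bounded number of such sequences, and each has at most four non-zero terms. By Proposition \ref{independent}, the probability that $\ell$ contains at least $t$ points of $K^*$ is therefore $O(r^{-t})$.

Every secant of $K^*$ is a chord, and there are fewer than $r^4$ chords. So the expected number of lines with at least three points of $K^*$ is $O(r)$, and the expected number with at least four points is $O(1)$. By Markov's inequality, we can fix an outcome for which both numbers are at most three times their expectations. Let $D$ be the set of points of $K^*$ that lie on a line with at least four points of $K^*$. No line contains more than $156$ points of $K^*$, so $|D|=O(1)$. The set $K=K^*\setminus D$ has at most $156(r+1)$ points, no four of them collinear, and it has $O(r)$ trisecants.

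Let $P\notin\HH$ lie on no exceptional line of any $\omega_i$, and on no line joining a point of $D$ to another point of $K^*$. Since $R$ holds, $\chi_{\omega_i}(P)=1$ for some $i$. By Corollary \ref{cover}, $P$ lies on a line through two points of $K_{\omega_i}$. Neither of these points is in $D$, so $P$ lies on a secant of $K$. Thus the points on no secant of $K$ lie in the union of $\HH$ and $O(r)$ lines, and there are $O(r^3)$ of them. In particular, $|K|\geq2$.
\end{proof}

\subsection{Four copies of this set suffice}

\begin{lemma}\label{glue}
For every $L$ there is a constant $L'$ with the following property. If $S$ and $K$ are $L$-thin and $|U(K)|\leq Lr^3$, then there is an $L'$-thin set $S'$ with
\[
|S'|\leq|S|+|K|\qquad\text{and}\qquad |U(S')|\leq L'\,|U(S)|/r .
\]
\end{lemma}

\begin{proof}
In this proof the implied constants depend on $L$. For $i=1,2,3$, there are $O(r^{4-i})$ lines containing at least $i$ points of $S$, and the same holds for $K$. The plane has $v=q^2+q+1>r^4$ points and equally many lines.

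Let $g$ be uniformly distributed in $\PGL(3,q)$. Call a line $m$ with $j=|m\cap K|\geq1$ \emph{bad} if $|gm\cap S|\geq4-j$. For each $j\in\{1,2,3\}$ there are $O(r^{4-j})$ such lines $m$, and each is bad with probability $O(r^{j-4})$. So the expected number of bad lines is $O(1)$. Let $D$ be the set of points of $K$ on bad lines, and put
\[
S'=S\cup g(K\setminus D).
\]
If a line $gm$ contained four points of $S'$, then $m$ would be bad and would contain a point of $K\setminus D$, which is impossible. A trisecant of $S'$ is a trisecant of $S$ or of $gK$, or it is a line $gm$ with $j=|m\cap K|\in\{1,2\}$ and $|gm\cap S|\geq3-j$. For each $j$, the expected number of lines of the last kind is $O(r^{4-j}\cdot r^{j-3})=O(r)$.

Write $U=U(S)$, and let $P\in U(S')$. Then $P\in U$. If $P\notin gU(K)$, then $P\in gm'$ for a secant $m'$ of $K$. Since $gm'$ is not a secant of $S'$, the line $m'$ contains a point $z\in D$, and $z$ lies on a bad line $m$. Hence $P$ is of one of the following three kinds.
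\begin{itemize}
\item $P\in U\cap gU(K)$. The expected number of these points is $|U|\,|U(K)|/v=O(|U|/r)$.

\item $P\in U\cap gm$ for a bad line $m$. Then $gm$ is not a secant of $S$, so $m$ is a trisecant of $K$ and $gm$ joins $P$ to a point of $S$. There are $O(r)$ trisecants, so the expected number of these points is $O(r\,|S|\,|U|/v)=O(|U|/r^2)$.

\item $P\in U\cap(gm'\setminus\{gz\})$, where $m$ is bad, $z\in m\cap K$, and $m'\neq m$ is a secant of $K$ through $z$. For each line $m$ there are at most $3|K|$ pairs $(z,m')$. Whether $m$ is bad depends only on $gm$. Given $gm$ and $gz$, the line $gm'$ is uniformly distributed over the $q$ other lines through $gz$, so on average it contains at most $|U|/q$ points of $U\setminus\{gz\}$. As the expected number of bad lines is $O(1)$, the expected number of these points is $O(|K|\,|U|/q)=O(|U|/r)$.
\end{itemize}
By Markov's inequality, there is a choice of $g$ for which $S'$ has $O(r)$ trisecants and $|U(S')|=O(|U|/r)$.
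\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Let $K$ be as in Proposition \ref{almost}. Starting with $S=K$, we apply Lemma \ref{glue} three times, each time with this set $K$ and with a sufficiently large constant $L$. The number of points on no secant drops from $O(r^3)$ to $O(r^2)$, then to $O(r)$, and then to $O(1)$. We obtain a set $S$ with at most $624(r+1)$ points, no four of them collinear, with $O(r)$ trisecants and with $|U(S)|=O(1)$.

As long as $U(S)$ is non-empty, we add one of its points to $S$. This point lies on no secant, so no new collinear triple arises, while $U(S)$ becomes strictly smaller. After $O(1)$ steps the set is saturating and satisfies (1), (2) and (3). The last statement of the theorem follows from \eqref{lower}.
\end{proof}

\section{Near-MDS codes and the gap to complete arcs}\label{codes}

A linear $[n,k]$ code is \emph{MDS} if its minimum distance is $n-k+1$. It is \emph{near-MDS} if its minimum distance is $n-k$ and that of its dual is $k$, see \cite{DL}. Complete arcs in $\PG(2,q)$ correspond to MDS codes of codimension $3$ and covering radius $2$. Theorem \ref{main} has the following analogous interpretation.

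\begin{theorem}\label{nmds}
For even squares $q$, the least length of an MDS or near-MDS code over $\F_q$ with codimension $3$ and covering radius $2$ is $\Theta(\sqrt q)$.
\end{theorem}

\begin{proof}
The columns of a parity check matrix of such a code represent the points of a saturating set, so the lower bound follows from \eqref{lower}.

Conversely, let $S$ be as in Theorem \ref{main}, let $n=|S|$, and take the points of $S$ as the columns of a parity check matrix. Every vector of $\F_q^3$ is a linear combination of at most two columns, and $S$ is not the whole plane. So we get an $[n,n-3]$ code of covering radius $2$. If $S$ has no trisecant, this code is MDS. Otherwise its minimum distance is $3$. In that case the largest number of collinear points of $S$ is three, so the dual code has minimum distance $n-3$ and the code is near-MDS.
\end{proof}

We end by showing that the trisecants in Proposition \ref{almost} are not caused by the random choices.

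\begin{proposition}\label{obstruction}
Let $\omega,\omega'\in\Omega$ define different conics. If $|K_{\omega'}|>10$, then $K_\omega\cup K_{\omega'}$ contains three collinear points.
\end{proposition}

\begin{proof}
At most four points of $K_{\omega'}$ lie in $K_\omega$, and at most six lie on the exceptional lines of $\omega$. Any other point of $K_{\omega'}$ belongs to $\HH\setminus K_\omega$ and lies on a secant of $K_\omega$ by Corollary \ref{cover}.
\end{proof}

\begin{remark}
The cancellation in Lemma \ref{relation} uses the fact that all functions $\chi_\omega$ have the same denominator, that is, that all conics are intersected with the same Hermitian curve. By Proposition \ref{obstruction}, this same fact forces collinear triples. Whether $\PG(2,q)$ contains complete arcs of size $O(\sqrt q)$ for infinitely many $q$ is left open.
\end{remark}

\end{document}
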